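# A short proof of the Descouens–Lascoux duality for $q$-Key polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descouens and Lascoux proved that their two families of $q$-Key polynomials are adjoint bases for a constant-term scalar product. We deduce this from self-adjointness and leading monomials alone. If some off-diagonal pairing were nonzero, one simple transposition would produce another with a lexicographically larger sum of indices. The proof needs no straightening rule, no comparison of different orbits, and no separate calculation for dominant monomials.

## 1. The theorem

Let $K=\mathbb Q(q)$ and $[k]=(1-q^k)/(1-q)$. Operators act on the right. Permutations act on vectors by $(v\sigma)_j=v_{\sigma_j}$. Thus $s_i$ exchanges entries $i$ and $i+1$, and the longest permutation $\omega$ reverses a vector. On $K[x_1^{\pm1},\dots,x_n^{\pm1}]$ put

$$
fT_i=qf+(f^{s_i}-f)\,\frac{1-qx_i/x_{i+1}}{1-x_i/x_{i+1}}. \tag{1}
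$$

These are the Demazure–Lusztig operators [Lu]. They preserve polynomials and total degree, and $T_i$ commutes with multiplication by $s_i$-invariant elements. They satisfy the braid relations and $(T_i+1)(T_i-q)=0$.

The Yang–Baxter elements are defined by $Y_{\rm id}=\widehat Y_{\rm id}=1$ and

$$
Y_{\sigma s_i}=Y_\sigma\Bigl(T_i+\frac1{[k]}\Bigr),\qquad
\widehat Y_{\sigma s_i}=\widehat Y_\sigma\Bigl(T_i-\frac{q^k}{[k]}\Bigr)
\qquad\text{if } k=\sigma_{i+1}-\sigma_i>0. \tag{2}
$$

As usual, the Yang–Baxter equation makes this definition independent of the reduced word [LLT]. (Formula (5) in the arXiv version of [DL] misprints the second constant. The value above is the one given by their general definition, their operators $S_i$, and their Example 2.3.)

For $v\in\mathbb Z^n$, let $\lambda$ be its weakly decreasing rearrangement. Let $\zeta(v)$ and $\eta(v)$ be the longest and the shortest permutation $\sigma$ with $\lambda\sigma=v$. Put $d_\lambda=\prod_m[1][2]\cdots[m]$, where $m$ runs over the multiplicities of the distinct entries of $\lambda$, including zero. The *$q$-Key polynomials* are

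$$
U_v=d_\lambda^{-1}\,x^\lambda Y_{\zeta(v)},\qquad \widehat U_v=x^\lambda\,\widehat Y_{\eta(v)}.
$$

Finally, let $\clubsuit$ be the substitution $x_i\mapsto1/x_{n+1-i}$, and set

$$
\Theta=\prod_{i<j}\frac{1-x_i/x_j}{1-qx_i/x_j},\qquad
\langle f,g\rangle=\operatorname{CT}(fg\,\Theta),\qquad
(f,g)_q=\langle f,g^\clubsuit\rangle .
$$

Each factor of $\Theta$ is expanded in nonnegative powers of $x_i/x_j$, and CT denotes the constant term.

**Theorem A** (Descouens–Lascoux [DL, Theorem 4.8]). *The families $(U_v)_{v\in\mathbb N^n}$ and $(\widehat U_v)_{v\in\mathbb N^n}$ are bases of $K[x_1,\dots,x_n]$, and*

$$
(U_v,\widehat U_{u\omega})_q=\delta_{v,u}.
$$

### Previous proofs

The only published proof of Theorem A that I know is the original one. Besides adjointness and leading terms, it has four stages.

1. It determines when a pairing of two monomials vanishes, using Littlewood's straightening rule for Hall–Littlewood functions [DL, 2.5, 4.2].
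2. It separates different $S_n$-orbits by two opposite systems of dominance inequalities [DL, 4.6].
3. It computes the pairing of each $U_v$ with each dominant monomial [DL, 4.7].
4. It propagates this along an orbit, using a rank-two calculation and stable complements [DL, 4.4, 4.5, 4.8].

Shorter arguments exist for related statements. Fu and Lascoux [FL, Theorem 15] treat $q=0$. They replace stage 1 by a support estimate and keep stages 2–4. Blasiak, Haiman, Morse, Pun and Seelinger [BHMPS, Proposition 4.3.2] prove a duality for general $q$, but for different bases, the twisted nonsymmetric Hall–Littlewood polynomials. They also reduce to a pairing with a monomial and then compare supports. The duality of Yang–Baxter bases inside the Hecke algebra is due to Lascoux, Leclerc and Thibon [LLT, Theorem 5.1], and in all Lie types to Nakasuji and Naruse [NN].

### What is new

We replace all four stages by the single extremal argument of Section 3. The new point is to work at an ascent of the **sum of the two indices**. Pairs from the same orbit and pairs from different orbits are then treated together, and stages 1–3 disappear. Of stage 4, only one quadratic identity remains.

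The argument proves a more general statement, Theorem B, in which the constants in (2) matter only through their sum $1-q$. It also gives the identity of Theorem A for all $u,v\in\mathbb Z^n$.

No result quoted under "Previous proofs" is used, and the two preliminary lemmas are proved in full. The computation in Lemma 1 is the standard one; compare [BHMPS, Lemma 4.3.3]. Lemma 2 is a lexicographic version of [DL, Lemma 3.2], with a different proof. The use of the quadratic relation comes from [LLT] and [DL]. Applying a transposition to both indices at once also occurs in [BHMPS].

## 2. Self-adjointness and leading monomials

**Lemma 1.** $\langle fT_i,g\rangle=\langle f,gT_i\rangle$.

*Proof.* Let $\Theta_i$ be $\Theta$ with the factor indexed by $(i,i+1)$ removed. By (1),

$$
\langle fT_i,g\rangle=q\langle f,g\rangle+\operatorname{CT}(f^{s_i}g\,\Theta_i)-\operatorname{CT}(fg\,\Theta_i).
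$$

The transposition $s_i$ permutes the factors of $\Theta_i$ and preserves constant terms. So the right side is symmetric in $f$ and $g$. ∎

Call a collection $(A_v)_{v\in\mathbb Z^n}$ of Laurent polynomials a *Hecke family*, with constants $a_i(v)\in K$, if

- **(F1)** $A_v=x^v$ when $v$ is weakly decreasing;
- **(F2)** $A_v=A_{vs_i}\bigl(T_i+a_i(v)\bigr)$ when $v_i<v_{i+1}$;
- **(F3)** $A_vT_i=qA_v$ when $v_i=v_{i+1}$.

Each $A_v$ is then homogeneous of degree $v_1+\dots+v_n$. Order $\mathbb Z^n$ lexicographically, so that $u>v$ when the first nonzero entry of $u-v$ is positive.

**Lemma 2.** *In a Hecke family, $A_v$ is $x^v$ plus a linear combination of monomials $x^u$ with $u>v$.*

*Proof.* If a polynomial $f$ is divisible by $x_i$, then setting $x_i=0$ in (1) gives $f(T_i+c)\equiv f^{s_i}\pmod{x_i}$ for every scalar $c$. Now $s_i$ turns a congruence modulo $x_{i+1}$ into one modulo $x_i$, and the $T_j$ with $j>i$ preserve divisibility by $x_i$. Iterating, we get

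$$
f\,(T_{p-1}+c_{p-1})\cdots(T_1+c_1)\equiv f^{s_{p-1}\cdots s_1}\pmod{x_1}
\qquad\text{if } x_1\cdots x_{p-1}\mid f. \tag{3}
$$

Pass from the decreasing rearrangement $\lambda$ to $v$ in rounds. First move the leftmost entry equal to $v_1$, say $\lambda_p$, to the front by $s_{p-1},\dots,s_1$. Then treat the remaining entries $\mu_2\ge\dots\ge\mu_n$ in the same way. Each swap moves an entry to the left past a strictly larger one, so (F2) computes $A_v$ from $x^\lambda$ along this route.

The monomial $M=(x_1\cdots x_p)^{v_1}\prod_{j>p}x_j^{\lambda_j}$ commutes with $T_1,\dots,T_{p-1}$. Applying (3) to $f=x^\lambda/M$ shows that the first round produces

$$
x_1^{v_1}\,x_2^{\mu_2}\cdots x_n^{\mu_n}+(\text{terms of higher degree in }x_1).
$$

Later rounds do not change exponents of $x_1$, so the higher terms stay higher. Repeat the argument on $x_2^{\mu_2}\cdots x_n^{\mu_n}$, in the variables $x_2,\dots,x_n$. ∎

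## 3. The extremal argument

**Theorem B.** *Let $A$ and $B$ be Hecke families whose constants $a$ and $b$ satisfy*

$$
a_i(v)+b_i(-vs_i)=1-q\qquad\text{whenever }v_i<v_{i+1}. \tag{4}
$$

*Then $\langle A_v,B_w\rangle=\delta_{v+w,0}$ for all $v,w\in\mathbb Z^n$.*

The hypothesis is symmetric in $A$ and $B$, because $v\mapsto-vs_i$ is an involution of the set $\{v: v_i<v_{i+1}\}$.

*Proof.* The quadratic relation gives $(T_i+b)(T_i+1-q-b)=(q+b)(1-b)$. Together with (F2) and (F3), this yields, for every scalar $a$,

$$
B_w(T_i+a)=
\begin{cases}
\bigl(a-b_i(ws_i)\bigr)B_w+B_{ws_i}, & w_i>w_{i+1},\\[2pt]
(a+q)B_w, & w_i=w_{i+1},\\[2pt]
(a+b+q-1)B_w+(q+b)(1-b)B_{ws_i}, & w_i<w_{i+1},\ \ b=b_i(w).
\end{cases} \tag{5}
$$

The series $\Theta$ is $1$ plus lexicographically larger monomials, all of degree $0$. By Lemma 2, $A_vB_w\Theta$ is therefore $x^{v+w}$ plus larger monomials of the same degree. This proves the theorem when $v+w=0$.

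Call $(v,w)$ *bad* if $v+w\ne0$ and $\langle A_v,B_w\rangle\ne0$. Suppose that a bad pair exists. Among the finitely many bad pairs obtained by rearranging each of its two vectors, choose $(v,w)$ with $v+w$ largest.

Since $A_vB_w\Theta$ has a nonzero constant term, the entries of $v+w$ sum to zero and the first nonzero one is negative. Hence

$$
v_i+w_i<v_{i+1}+w_{i+1}
$$

for some $i$. By symmetry we may assume $v_i<v_{i+1}$. Then (F2), Lemma 1 and (5) give scalars $\alpha,\beta$ with

$$
\langle A_v,B_w\rangle
=\bigl\langle A_{vs_i},\,B_w(T_i+a_i(v))\bigr\rangle
=\alpha\,\langle A_{vs_i},B_w\rangle+\beta\,\langle A_{vs_i},B_{ws_i}\rangle .
$$

Both $vs_i+w$ and $(v+w)s_i$ are larger than $v+w$, so neither pair on the right is bad. Since $(v+w)s_i\ne0$, the second term vanishes. The first term vanishes too, unless $w=-vs_i$. In that case $w_i<w_{i+1}$, and $\alpha=0$ by (4) and the last line of (5). Thus $\langle A_v,B_w\rangle=0$, a contradiction. ∎

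## 4. Proof of Theorem A

It remains to check the hypotheses of Theorem B from the definitions.

Number the entries of $v$ by $1,\dots,n$, from largest to smallest. Breaking ties from left to right gives $\eta(v)$, and breaking them from right to left gives $\zeta(v)$. In particular,

$$
\eta(v\omega)=\zeta(v)\omega. \tag{6}
$$

We first show that $U$ and $\widehat U$ are Hecke families. Write $\sigma=\zeta(v)$ and $\tau=\eta(v)$.

**(F1).** Let $v=\lambda$. Then $\tau=\mathrm{id}$, so $\widehat U_\lambda=x^\lambda$. The permutation $\sigma$ reverses each block of equal entries. So $Y_\sigma$ has one factor for each pair $r<s$ within a block, with $k=s-r$. That factor multiplies $x^\lambda$ by $q+1/[k]=[k+1]/[k]$. Over a block of size $m$, the product telescopes to $[1]\cdots[m]$. Hence $U_\lambda=x^\lambda$.

**(F2).** Let $v_i<v_{i+1}$. Then $\zeta(vs_i)=\sigma s_i$ and $\eta(vs_i)=\tau s_i$. So (2) gives (F2) for $U$ and $\widehat U$, with respective constants

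$$
a_i(v)=\frac1{[\sigma_i-\sigma_{i+1}]},\qquad
\widehat a_i(v)=-\frac{q^{\tau_i-\tau_{i+1}}}{[\tau_i-\tau_{i+1}]}.
$$

**(F3).** Let $v_i=v_{i+1}$. Then $\sigma_i=\sigma_{i+1}+1$, so $Y_\sigma=Y_{\sigma s_i}(T_i+1)$ and $U_v(T_i-q)=0$.

Likewise $(\tau_i,\tau_{i+1})=(r,r+1)$ for some $r$ with $\lambda_r=\lambda_{r+1}$, so $\widehat U_v(T_i-q)=x^\lambda\widehat Y_{\tau s_i}$. The permutation $\tau s_i=s_r\tau$ is longer than $\tau$, so it has a reduced word beginning with $s_r$. Hence $\widehat Y_{\tau s_i}$ begins with the factor $T_r-q$, which kills $x^\lambda$.

**The two families.** The substitution $\clubsuit$ sends $x^u$ to $x^{-u\omega}$. It conjugates $s_{n-i}$ to $s_i$ and sends $x_{n-i}/x_{n-i+1}$ to $x_i/x_{i+1}$. By (1), it follows that $(fT_{n-i})^\clubsuit=f^\clubsuit T_i$. Therefore

$$
A_v=U_v,\qquad B_w=(\widehat U_{-w\omega})^\clubsuit
$$

are Hecke families, the second with constants $b_i(w)=\widehat a_{n-i}(-w\omega)$.

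**Condition (4).** Let $v_i<v_{i+1}$ and $k=\sigma_i-\sigma_{i+1}$. By (6), $\eta(vs_i\omega)=\sigma s_i\omega$. The entries of this permutation in positions $n-i$ and $n-i+1$ are $\sigma_i$ and $\sigma_{i+1}$. Hence

$$
a_i(v)+b_i(-vs_i)=a_i(v)+\widehat a_{n-i}(vs_i\omega)=\frac1{[k]}-\frac{q^k}{[k]}=1-q.
$$

Theorem B now gives, for all $u,v\in\mathbb Z^n$,

$$
(U_v,\widehat U_{u\omega})_q=\langle A_v,B_{-u}\rangle=\delta_{v,u}.
$$

In particular, each family is linearly independent. For $v\in\mathbb N^n$, both $U_v$ and $\widehat U_v$ are homogeneous polynomials of the same degree as $x^v$. Counting dimensions in each degree shows that both families are bases of $K[x_1,\dots,x_n]$. ∎

**Remark.** Sections 2 and 3 never divide by a scalar, so Theorem B holds over any commutative ring and for any value of $q$. With $q=0$ and constants $(a,b)=(1,0)$, it is the type $A$ duality between the two families of key polynomials in [FL]. With constants $(a,b)=(0,1-q)$, it is, up to conventions, the untwisted case of [BHMPS, Proposition 4.3.2].
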